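\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\hat}{\widehat}
\newcommand{\ROC}{\mathsf{ROC}}
\newcommand{\AUC}{\mathsf{AUC}}
\newcommand{\ROCML}{\hat{\ROC}_{\mathrm{ML}}}
\newcommand{\levy}{L\'{e}vy}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Exponents in Finite Sample Bounds for the Maximum Likelihood Estimator of an ROC Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal receiver operating characteristic (ROC) curve of a binary hypothesis testing problem can be estimated from independent samples of the likelihood ratio. Hajek and Kang derived the maximum likelihood (ML) estimator and proved it consistent in the \levy\ metric, but left open whether it has a useful finite sample guarantee. It is shown here that its error from $n$ samples is at least $\delta$ with probability at most $\exp(9-4n\delta^2)$. This holds for every $n$, every $\delta$, every testing problem, and every division of the samples between the hypotheses. No estimator satisfies such a bound with a constant larger than $4$. When a fraction $\alpha$ of the samples comes from the alternative, the best worst-case constant for small $\delta$ is shown to be $4+8\sqrt{\alpha(1-\alpha)}$, and the ML estimator attains it without knowing $\alpha$. Earlier bounds, which were for other estimators, have constants at most $2$. For $0<\alpha<1$ the exact constant of the ML estimator is also found for each individual problem, and is shown to be locally minimax.
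\end{abstract}

\section{Introduction}

Suppose that a binary hypothesis testing problem (BHT) can be simulated or repeated, and that the likelihood ratio $R$ can be evaluated in each trial, although its distributions $F_0$ and $F_1$ under the hypotheses $H_0$ and $H_1$ are unknown. The difficulty of the BHT is described by its optimal ROC curve, which is traced by the likelihood ratio tests. This paper determines how accurately that curve can be estimated from independent samples $R_1,\dots,R_n$, a fraction $\alpha$ of which are generated under $H_1$.

The problem was posed by Hajek and Kang \cite{HK}. Their main result identifies the ML estimator and shows that, for identically distributed samples, its \levy\ distance $L$ from the true curve tends to zero almost surely. The proof gives no rate. It rests on the continuity of the mapping from the empirical distribution to the estimate, and that mapping is not Lipschitz \cite[Example~1]{HK}. For three other estimators they used the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Massart} to obtain bounds of the form
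\begin{equation}\label{eq:form}
\Pr\{L\ge\delta\}\le C\exp(-cn\delta^2).
\end{equation}
Those estimators need either the sample labels or the value of $\alpha$, and in each bound $c\le2$. In their simulations the ML estimator was the most accurate of all, with $c$ near $30$, and they asked for tighter guarantees.

Two other lines of work are close to this one. First, the ML estimator weights the samples as in empirical likelihood with a moment constraint \cite{Owen}. For a fixed integral and under regularity conditions, estimators of this kind are known to be asymptotically efficient \cite{QinLawless,vdL,Tan}, with the variance of a control variate estimator \cite{OwenZhou}. The variance in Section~\ref{sec:exact} is the one from that theory. Those results are limit theorems for a fixed distribution. In contrast, \eqref{eq:form} has to cover all distributions at once, including the case that $\alpha=0$ and $R$ has infinite variance.

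Second, posterior probabilities, called soft labels in machine learning, have been used to estimate individual features of a BHT. Ishida et al.\ \cite[Proposition~3.2]{Ishida} obtain the bound $2\exp(-8n\delta^2)$ for the Bayes error at the prior from which the samples are drawn. The false alarm probability of the Bayes rule is treated in \cite{Jeong}, and the balanced error and the area under the curve (AUC) in \cite{Ushio}. Estimating the ROC curve in the \levy\ metric amounts to estimating the Bayes error at all priors simultaneously. Tests concerning the whole curve are studied in \cite{Shi}, from samples of the observation itself rather than of the likelihood ratio.

We believe the following results to be new: a finite sample bound for the ML estimator, with $c=4$ for all $\alpha$; the best worst-case constant for each $\alpha$; the exact constant of the ML estimator for each BHT when $0<\alpha<1$; and matching lower bounds for arbitrary estimators. The main tool is an exponential moment inequality for the ML estimates of $F_0$ and $F_1$.

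Section~\ref{sec:prelim} fixes notation and recalls the estimator. Section~\ref{sec:finite} gives the finite sample bound. Section~\ref{sec:exact} gives the optimal constants and the lower bounds, and Section~\ref{sec:concl} discusses what remains open. The proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{The BHT and the observations}

Write $\bar x=1-x$, and write $\mu f$ for the integral of a function $f$ with respect to a measure $\mu$. For $r\in[0,\infty]$ and $\lambda\in[0,1]$ let
\[
p_0(r)=\frac1{1+r},\qquad p_1(r)=1-p_0(r),\qquad p_\lambda=\bar\lambda p_0+\lambda p_1 .
\]
The distributions of a likelihood ratio satisfy $dF_1(r)=r\,dF_0(r)$ on $[0,\infty)$ and $F_0(\{\infty\})=0$. Hence, with $\nu=F_0+F_1$, the mixture $F_\lambda=\bar\lambda F_0+\lambda F_1$ satisfies $dF_\lambda=p_\lambda\,d\nu$. Conversely, every measure $\nu$ on $[0,\infty]$ with $\nu p_0=\nu p_1=1$ defines a BHT in this way. We identify the BHT with $\nu$.

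Throughout, the pairs $(I_i,R_i)$, $1\le i\le n$, are independent, the label $I_i\in\{0,1\}$ has mean $\alpha_i\in[0,1]$, and given $I_i$ the sample $R_i$ has distribution $F_{I_i}$. We set $\alpha=\frac1n\sum_i\alpha_i$. This includes both models of \cite{HK}: deterministic labels ($\alpha_i\in\{0,1\}$) and identically distributed samples ($\alpha_i\equiv\alpha$). The empirical distribution of $R_1,\dots,R_n$ is denoted by $\hat F$.

\subsection{The ML estimator}

Let $\lambda_n$ be the largest maximizer over $[0,1]$ of the concave function
\[
\ell(\lambda)=\sum_{i=1}^n\log p_\lambda(R_i).
\]
By \cite[Proposition~3 and Corollary~1]{HK}, the ML estimator is the unique BHT $\hat\nu$, with distributions $\hat F_0$ and $\hat F_1$, for which
\begin{equation}\label{eq:ML}
\bar\lambda_n\hat F_0+\lambda_n\hat F_1=\hat F,\qquad\text{that is,}\qquad p_{\lambda_n}\,d\hat\nu=d\hat F .
\end{equation}
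(The function $\varphi_n$ that defines $\lambda_n$ there equals $1-\lambda\ell'(\lambda)/n$, so the two definitions agree.) The optimal ROC curve of $\hat\nu$ is $\ROCML$. It uses neither the labels nor $\alpha$.

\subsection{The \levy\ metric and the Bayes error}

Extend each ROC curve by $-\infty$ to the left of $0$ and by $1$ to the right of $1$. The \levy\ distance $L(A,A')$ is the infimum of the $\epsilon>0$ for which $A(p)\le A'(p+\epsilon)+\epsilon$ and $A'(p)\le A(p+\epsilon)+\epsilon$ for all $p$. We abbreviate $L_n=L(\ROC,\ROCML)$.

If $H_1$ has prior probability $\omega$, the minimum probability of error is
\[
B(\omega)=\nu g_\omega,\qquad\text{where}\quad g_\omega=\min\{\bar\omega p_0,\omega p_1\}.
\]
The function $B$ is continuous and concave, with $0\le B(\omega)\le\min\{\omega,\bar\omega\}$. We write $\hat B(\omega)=\hat\nu g_\omega$. The next lemma restates the Legendre transform formula for $L$ in \cite{HK}.

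\begin{lemma}\label{lem:levy}
If two BHTs have ROC curves $A,A'$ and Bayes errors $B,B'$, then $L(A,A')=\max_{\omega\in[0,1]}|B(\omega)-B'(\omega)|$.
\end{lemma}

\section{A Finite Sample Bound for the ML Estimator}\label{sec:finite}

\subsection{The bound and its consequences}

The following is the main result. It places no condition on the BHT or on the labels.

\begin{prop}\label{prop:main}
For every BHT, every $n\ge1$, all $\alpha_1,\dots,\alpha_n\in[0,1]$, and every $\delta>0$,
\begin{equation}\label{eq:main}
\Pr\{L(\ROC,\ROCML)\ge\delta\}\le\exp(9-4n\delta^2).
\end{equation}
\end{prop}

By Proposition~\ref{prop:lower}(c) below, the constant $4$ cannot be increased, even if the estimator and the factor $e^9$ are changed.

\begin{cor}\label{cor:rates}
\begin{enumerate}
\item For $0<p<1$, with probability at least $1-p$ the true curve is within \levy\ distance $\sqrt{(9+\log(1/p))/(4n)}$ of $\ROCML$. Also, $\E[L_n^2]\le5/(2n)$.
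\item For any infinite sequence $(\alpha_i)$, $\limsup_n\sqrt{n/\log n}\,L_n\le1/2$ a.s.
\item The area under $\ROCML$ satisfies $\Pr\{|\hat{\AUC}_{\mathrm{ML}}-\AUC|\ge\delta\}\le\exp(9-n\delta^2)$.
\end{enumerate}
\end{cor}

Part 2) gives a rate for the consistency of $\ROCML$ proved in \cite[Corollary~2]{HK}. It also extends that result to arbitrary label sequences, whose proportions need not converge. Table~\ref{tab} compares the constants with those of \cite[Propositions~2 and~6]{HK}.

\begin{table}[ht]
\caption{The constant $c$ in bounds of the form \eqref{eq:form}.}\label{tab}
\centering
\begin{tabular}{llcccc}\toprule
estimator & also needs & $c$ & $\alpha=0$ & $\alpha=0.1$ & $\alpha=0.5$\\\midrule
empirical \cite{HK} & labels & $2\min\{\alpha,\bar\alpha\}$ & 0 & 0.2 & 1\\
split \cite{HK} & $\alpha$ & $2\max\{\alpha,\bar\alpha\}^2$ & 2 & 1.62 & 0.5\\
fused \cite{HK} & $\alpha$ & $1/2$ & 0.5 & 0.5 & 0.5\\
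ML, all $\delta$ (Proposition~\ref{prop:main}) & nothing & $4$ & 4 & 4 & 4\\
ML, limit for small $\delta$ (Corollary~\ref{cor:alpha}) & nothing & $4+8\sqrt{\alpha\bar\alpha}$ & 4 & 6.4 & 8\\\bottomrule
\end{tabular}
\end{table}

\begin{remark}
The right side of \eqref{eq:main} is below all the bounds of \cite{HK}, for every $\alpha$, once $n\delta^2\ge4.16$. For $\alpha=1/2$ it suffices that $n\delta^2\ge2.54$.

For smaller $n\delta^2$, a variant of the split estimator improves on those bounds. Suppose $\alpha_i\equiv\alpha\in(0,1)$ is known, and estimate $B(\omega)$ by
\[
\bar\omega-\hat F\,\frac{(\bar\omega p_0-\omega p_1)_+}{p_\alpha}\quad\text{if }\omega\ge\alpha,\qquad
\omega-\hat F\,\frac{(\omega p_1-\bar\omega p_0)_+}{p_\alpha}\quad\text{if }\omega<\alpha .
\]
Each expression is unbiased, and its integrand is monotone with values in $[0,1]$. So the error is at most the Kolmogorov--Smirnov distance $d_{KS}(\hat F,F_\alpha)$ for every $\omega$. Clipping to $[0,\min\{\omega,\bar\omega\}]$ and taking the least concave majorant gives the Bayes error function of a BHT, without increasing the maximum error. By Lemma~\ref{lem:levy} and the DKW inequality, its ROC curve satisfies \eqref{eq:form} with $C=c=2$.
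\end{remark}

\subsection{An exponential moment inequality}

Let $f_0,f_1$ satisfy $F_0e^{f_0}=F_1e^{f_1}=1$. If $\hat F_0$ and $\hat F_1$ were the empirical distributions of $n\bar\lambda$ and $n\lambda$ labeled samples, then $\exp\{n(\bar\lambda\hat F_0f_0+\lambda\hat F_1f_1)\}$ would have mean one. The next proposition shows that the ML estimates behave in nearly the same way, with the random $\lambda_n$ in place of $\lambda$. There is therefore no need to show that $\lambda_n$ is close to $\alpha$, which can be false when $F_0$ is close to $F_1$.

\begin{prop}\label{prop:mgf}
Let $0<\theta\le3$, and let $f_0,f_1$ be measurable functions on $[0,\infty]$ with $|f_0|,|f_1|\le\theta$ and $F_0e^{f_0}=F_1e^{f_1}=1$. With $m_n=\min\{\lambda_n,\bar\lambda_n\}$,
\[
\E\exp\Big\{n\Big(\bar\lambda_n\hat F_0f_0+\lambda_n\hat F_1f_1-\frac{\theta^2m_n}{6}\Big)\Big\}\le500 .
\]
\end{prop}

\begin{remark}
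The proof starts from the Jensen inequality that underlies the EM algorithm \cite{DLR}. This leads to the integral of a likelihood maximized over $\lambda$, as in Shtarkov's theory of universal coding \cite{Shtarkov}. Such an integral can have order $\sqrt n$. Here the gain $\ell(\lambda_n)-\ell(\alpha)$ and the term in $m_n$ together act as a penalty that makes it bounded.

To deduce Proposition~\ref{prop:main}, we write $B(\omega)$ as an average of tail probabilities of $F_0$, and also of $F_1$. We then integrate the exponential in Proposition~\ref{prop:mgf} over the two thresholds, as in the method of mixtures \cite{Robbins}. This covers all priors $\omega$ at the cost of a constant factor.
\end{remark}

\section{The Optimal Constants}\label{sec:exact}

\subsection{The constant for a given BHT}

The functions $p_0$ and $p_1$ have known integrals, so they can serve as control variates in estimating $\nu g_\omega$. This suggests the following quantities.

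\begin{definition}
For a BHT $\nu$, $\lambda\in(0,1)$, and $\omega\in[0,1]$, let
\begin{equation}\label{eq:sigma}
\sigma^2(\lambda,\omega)=\min_{c_0,c_1\in\mathbb R}\int\frac{(g_\omega-c_0p_0-c_1p_1)^2}{p_\lambda}\,d\nu,
\qquad v(\lambda)=\max_{\omega}\sigma^2(\lambda,\omega).
\end{equation}
\end{definition}

The maximum exists because $\sigma$ is Lipschitz in $\omega$.

\begin{prop}\label{prop:instance}
Given $\gamma\in(0,1/2]$ and $\epsilon>0$, there are $K<\infty$ and $\delta_0>0$, depending only on $\gamma$ and $\epsilon$, such that
\[
\Pr\{L_n\ge\delta\}\le K\exp\Big(-\frac{n\delta^2}{2(v(\alpha)+\epsilon)}\Big)
\]
for every BHT and every $n$, whenever $\gamma\le\alpha\le1-\gamma$ and $0<\delta\le\delta_0$.
\end{prop}

\subsection{The worst BHT for a given $\alpha$}

For $\alpha\in[0,1]$ define
\[
c^*(\alpha)=4\big(\sqrt\alpha+\sqrt{1-\alpha}\big)^2=4+8\sqrt{\alpha(1-\alpha)} .
\]

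\begin{prop}\label{prop:worst}
For $0<\alpha<1$, the maximum of $v(\alpha)$ over all BHTs is $1/(2c^*(\alpha))$. It is attained by a BHT whose likelihood ratio takes three values, two of which are $0$ and $\infty$.
\end{prop}

For $\alpha=1/2$, the BHT found in the proof is the binary erasure channel with erasure probability $1/2$.

\begin{cor}\label{cor:alpha}
Given $\epsilon>0$, there are $K<\infty$ and $\delta_0>0$, depending only on $\epsilon$, such that
\[
\Pr\{L_n\ge\delta\}\le K\exp\big(-(c^*(\alpha)-\epsilon)n\delta^2\big)
\]
for every BHT, every $n$, all $\alpha_1,\dots,\alpha_n\in[0,1]$, and $0<\delta\le\delta_0$.
\end{cor}

\subsection{Lower bounds}

The next proposition shows that these constants are exact. In it, an estimator is any sequence of possibly randomized rules, which may use the labels, the $\alpha_i$, and $\delta_n$.

\begin{prop}\label{prop:lower}
Let $\delta_n\downarrow0$ with $n\delta_n^2\to\infty$. For each $n$ let label probabilities be given, and suppose that their averages converge to $\alpha\in[0,1]$.

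(a) If $0<\alpha<1$ and $\nu$ is a BHT with $v(\alpha)>0$, then
\[
\lim_{n\to\infty}\frac{-1}{n\delta_n^2}\log\Pr_\nu\{L_n\ge\delta_n\}=\frac1{2v(\alpha)} .
\]

(b) Under the same conditions, for any estimator $\hat{\ROC}$ there are BHTs $\nu_n$, with curves $\ROC_n$, such that $d\nu_n/d\nu\to1$ uniformly and
\[
\limsup_{n\to\infty}\frac{-1}{n\delta_n^2}\log\Pr_{\nu_n}\{L(\ROC_n,\hat{\ROC})\ge\delta_n\}\le\frac1{2v(\alpha)} .
\]

(c) For any $\alpha\in[0,1]$ and any estimator,
\[
\limsup_{n\to\infty}\frac{-1}{n\delta_n^2}\log\sup_\nu\Pr_\nu\{L(\ROC,\hat{\ROC})\ge\delta_n\}\le c^*(\alpha).
\]
For the ML estimator the limit exists and equals $c^*(\alpha)$.
\end{prop}

\begin{remark}
\begin{enumerate}
\item By \eqref{eq:sigma}, the value of $v$ for $\nu_n$ converges to that for $\nu$ whenever $d\nu_n/d\nu\to1$ uniformly. So by Proposition~\ref{prop:instance} the ML estimator achieves the constant $1/(2v(\alpha))$ along every such sequence, and (b) says that it is locally minimax. In particular, knowing the labels does not improve the constant.
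\item Part (a) can be compared with the simulations of \cite{HK}, which test $\mathcal N(0,1)$ against $\mathcal N(1,1)$. Take $\alpha=\omega=1/2$. By symmetry, $\sigma^2$ is the variance of $\min\{p_0,p_1\}$ under $F_{1/2}$. With $Z$ standard normal and $\Phi$ its distribution function, this is
\[
\Phi(-\tfrac12)\Phi(\tfrac12)-\tfrac14e^{-1/8}\,\E[\operatorname{sech}(Z/2)]\approx0.0143 .
\]
Thus $1/(2v(1/2))\le1/(2\sigma^2)\approx35$, while the slope read from the simulations is about $30$. This is only a numerical illustration; we have not proved that $\omega=1/2$ is the maximizing prior.
\end{enumerate}
\end{remark}

\section{Conclusions and Future Directions}\label{sec:concl}

The ML estimator of the ROC curve obeys a distribution-free inequality of DKW type with the best possible constant in the exponent. For small $\delta$ it attains the best constant for each $\alpha$ and, when $0<\alpha<1$, the best local constant at each BHT, although it is given neither $\alpha$ nor the labels.

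Two questions are not settled here. The factor $e^9$ has not been optimized, and we do not know whether it can be replaced by $2$, as in Massart's form of the DKW inequality. Also, $c^*(\alpha)$ is reached only in the limit of small $\delta$. For $0<\alpha<1$, the best constant for the ML estimator that is valid for all $\delta$ lies between $4$ and $c^*(\alpha)$, and its value remains open.

\appendices

\section{Proof for Section~\ref{sec:prelim} -- Preliminaries}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:levy}]
For $r\ge0$ let $A^*(r)=\sup_p\{A(p)-rp\}$. The Neyman--Pearson lemma gives
\[
A^*(r)=\nu(p_1-rp_0)_+=1-(1+r)B\Big(\frac1{1+r}\Big).
\]
A nondecreasing, upper semicontinuous, concave function is the infimum of its affine majorants of nonnegative slope. So two such functions are ordered exactly when their transforms are. The transform of $p\mapsto A'(p+\epsilon)+\epsilon$ is $(A')^*(r)+\epsilon(1+r)$. Hence $A(p)\le A'(p+\epsilon)+\epsilon$ for all $p$ if and only if $B'-B\le\epsilon$. Exchanging the two BHTs completes the proof.
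\end{IEEEproof}

\section{Proofs for Section~\ref{sec:finite} -- The Finite Sample Bound}

\subsection{A penalized likelihood along a segment}

Set $\epsilon_0=1/140$.

\begin{lemma}\label{lem:segment}
Let $h_0,h_1$ be probability densities with respect to $\nu$, with $h_0+h_1>0$ everywhere. For $0<t\le1/2$ let $h_t=\bar th_0+th_1$ and $\xi_t=1-h_0/h_t$, and let $\xi_0=0$. For each $n$ there is a finite list of nonnegative functions $G_l$ such that $\sum_l(\nu G_l)^n\le125$ and
\begin{equation}\label{eq:cover}
\prod_{i=1}^nh_t(r_i)e^{-\epsilon_0\xi_t(r_i)^2}\le\sum_l\prod_{i=1}^nG_l(r_i)
\end{equation}
for all $t\in[0,1/2]$ and all $r_1,\dots,r_n$.
\end{lemma}

\begin{IEEEproof}
Since $h_t\ge h_0/2$ and $\xi_th_t=t(h_1-h_0)$, we have $|\xi_t|\le1$ and $\nu(\xi_th_t)=0$. Define $z(t)\ge0$ by
\[
z(t)^2=n\,\nu(\xi_t^2h_t)=nt\int\frac{(h_1-h_0)^2}{(1/t-1)h_0+h_1}\,d\nu .
\]
The last expression shows that $z(t)^2/t$ is nondecreasing. Because $\xi_t^2h_t\le t|h_1-h_0|$, the function $z$ is continuous on $[0,1/2]$, with $z(0)=0$.

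Let $N=\max\{1,\lceil2z(1/2)\rceil\}$ and $z_j=z(1/2)-(N-j)/2$ for $1\le j\le N$, so that $0\le z_1\le1/2$. Choose $0=t_0<t_1<\dots<t_N=1/2$ with $z(t_j)=z_j$ for $j\ge1$, and put $w_j=1-t_{j-1}/t_j$. Then
\begin{equation}\label{eq:width}
w_j\le1\qquad\text{and}\qquad w_jz_j\le1 .
\end{equation}
This is clear for $j=1$. For $j\ge2$ it follows from $t_{j-1}/t_j\ge z_{j-1}^2/z_j^2\ge1-1/z_j$.

Fix $j$, and write $h=h_{t_j}$, $\xi=\xi_{t_j}$, and $\epsilon_j=\epsilon_0(1-4w_j)_+$. Any $t\in[t_{j-1},t_j]$ equals $(1-w)t_j$ for some $w\in[0,w_j]$. Then $h_t=h(1-w\xi)\le he^{-w\xi}$. If $t>0$, then also
\[
\xi_t^2=\frac{(1-w)^2\xi^2}{(1-w\xi)^2}\ge\Big(\frac{1-w}{1+w}\Big)^2\xi^2\ge(1-4w_j)_+\,\xi^2 .
\]
So $\epsilon_0\xi_t^2\ge\epsilon_j\xi^2$, and this holds for $t=0$ as well because $\epsilon_1=0$. The left side of \eqref{eq:cover} is therefore at most $\prod_iG_{j,w}(r_i)$, where $G_{j,w}=h\exp(-w\xi-\epsilon_j\xi^2)$. This product is monotone in $w$. Thus \eqref{eq:cover} holds for the $2N$ functions $G_{j,w}$ with $w\in\{0,w_j\}$.

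To bound their integrals, apply the inequality $e^u\le1+u+\frac34u^2$, valid for $u\le1$, to $u=-w\xi-\epsilon_j\xi^2$. Here $|u|\le(w_j+\epsilon_0)|\xi|$. Using \eqref{eq:width} in the second step,
\begin{align*}
(\nu G_{j,w})^n&\le\exp\big\{z_j^2\big[-\epsilon_0+4\epsilon_0w_j+\tfrac34(w_j+\epsilon_0)^2\big]\big\}\\
&\le\exp\big\{\tfrac34+\epsilon_0(5.5z_j-0.99z_j^2)\big\}\\
&\le2.24\exp\big\{-0.99\,\epsilon_0(z_j-\tfrac{25}9)^2\big\}.
\end{align*}
The sum of a unimodal function with values in $[0,1]$, over points of $[0,\infty)$ spaced $1/2$ apart, is at most one plus twice its integral over $[0,\infty)$. Hence
\[
\sum_l(\nu G_l)^n\le2\cdot2.24\,\Big(1+\frac{50}9+\sqrt{\frac{140\pi}{0.99}}\Big)\le4.48\cdot27.7<125 .
\]
\end{IEEEproof}

\subsection{Proof of the exponential moment inequality}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:mgf}]
Almost surely $p_\alpha(R_i)>0$ for all $i$. For any $G\ge0$, independence and the inequality of arithmetic and geometric means give
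\begin{equation}\label{eq:amgm}
\E\prod_i\frac{G(R_i)}{p_\alpha(R_i)}=\prod_iF_{\alpha_i}\frac G{p_\alpha}\le\Big(F_\alpha\frac G{p_\alpha}\Big)^n\le(\nu G)^n .
\end{equation}
The rest of the argument bounds the exponential pointwise by a sum of such products.

Write $\lambda=\lambda_n$ and $m=m_n$, and let $W$ be the quantity in braces in the proposition. Define the probability densities $q_0=e^{f_0}p_0$, $q_1=e^{f_1}p_1$, and $q_x=\bar xq_0+xq_1$ for $x\in[0,1]$. The function $\eta=\lambda p_1/p_\lambda$ is well defined at the samples, and \eqref{eq:ML} gives $\bar\lambda\,d\hat F_0=\bar\eta\,d\hat F$ and $\lambda\,d\hat F_1=\eta\,d\hat F$. By Jensen's inequality,
\[
\bar\lambda\hat F_0f_0+\lambda\hat F_1f_1=\hat F(\bar\eta f_0+\eta f_1)\le\hat F\log(\bar\eta e^{f_0}+\eta e^{f_1})=\hat F\log\frac{q_\lambda}{p_\lambda}.
\]
Therefore
\begin{equation}\label{eq:em}
e^W\le e^{-D}\prod_i\frac{q_\lambda(R_i)}{p_\alpha(R_i)},\qquad\text{where}\quad D=\ell(\lambda)-\ell(\alpha)+\frac{n\theta^2m}6\ge0 .
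\end{equation}

Let $d$ be the distance from $\lambda$ to $\{0,\alpha,1\}$, and suppose for now that $d>0$. Put $\tilde\eta=\lambda q_1/q_\lambda$ and
\[
s=\frac{p_1-p_0}{p_\lambda}=\frac{\eta-\lambda}{\lambda\bar\lambda},\qquad
\tilde s=\frac{q_1-q_0}{q_\lambda}=\frac{\tilde\eta-\lambda}{\lambda\bar\lambda}.
\]
Since $\hat F\eta=\lambda$, we have $\hat Fs=0$. Also $d|s|\le m|s|\le1$. Let $u=(\alpha-\lambda)s=p_\alpha/p_\lambda-1$, so that $\hat Fu=0$ and $|u|\ge d|s|$. The inequality $u-\log(1+u)\ge0.3\min\{u^2,1\}$ for $u>-1$ yields
\begin{equation}\label{eq:gain1}
\ell(\lambda)-\ell(\alpha)=n\hat F\big(u-\log(1+u)\big)\ge0.3\,nd^2\hat Fs^2 .
\end{equation}
Next, with $f=f_1-f_0$, the bound $\bar\eta+\eta e^f\ge2\sqrt{\eta\bar\eta e^f}$ gives
\[
|\tilde\eta-\eta|=\frac{\eta\bar\eta\,|e^f-1|}{\bar\eta+\eta e^f}\le\sqrt{\eta\bar\eta}\,|\sinh(f/2)|\le\sqrt{\eta\bar\eta}\,\sinh\theta .
\]
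By concavity $\hat F(\eta\bar\eta)\le\lambda\bar\lambda$. Moreover $d\le m$ and $\lambda\bar\lambda\ge m/2$. Hence
\begin{equation}\label{eq:gain2}
d^2\hat F(\tilde s-s)^2\le\frac{d^2\sinh^2\theta}{\lambda\bar\lambda}\le2m\sinh^2\theta\le134\cdot\frac{\theta^2m}6 ,
\end{equation}
where the last step uses $12(\sinh\theta/\theta)^2\le12(\sinh(3)/3)^2<134$. The Cauchy--Schwarz inequality gives
\[
\tilde s^2\le\Big(\frac{10}3+134\Big)\Big(0.3\,s^2+\frac{(\tilde s-s)^2}{134}\Big).
\]
Together with \eqref{eq:gain1} and \eqref{eq:gain2}, this shows that
\begin{equation}\label{eq:D}
D\ge\epsilon_0\sum_id^2\tilde s(R_i)^2 .
\end{equation}

Consider the pairs $(x,y)\in\{(0,\alpha),(\alpha,0),(\alpha,1),(1,\alpha)\}$ with $x\ne y$. For each of them apply Lemma~\ref{lem:segment} with $h_0=q_x$ and $h_1=q_y$. The resulting lists of functions do not depend on the samples. For one of the pairs, $\lambda=x+t(y-x)$ with $t\in[0,1/2]$ and $d=|\lambda-x|$. For that pair $h_t=q_\lambda$. If $d>0$ then $\xi_t=(\lambda-x)\tilde s$, and if $d=0$ then $\xi_t=0$. In both cases $D\ge\epsilon_0\sum_i\xi_t(R_i)^2$, by \eqref{eq:D} or because $D\ge0$.

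By \eqref{eq:em} and \eqref{eq:cover}, $e^W$ is thus at most the sum of $\prod_iG(R_i)/p_\alpha(R_i)$ over the functions $G$ in at most four lists. Now \eqref{eq:amgm} gives $\E e^W\le4\cdot125$.
\end{IEEEproof}

\subsection{Proof of the bound for the ML estimator}

Let $\Lambda(\theta,u)=\log(1-u+ue^\theta)$ for real $\theta$ and $u\in[0,1]$. This function is concave in $u$, and its value lies between $0$ and $\theta$.

\begin{lemma}\label{lem:bern}
Let $u,\hat u\in[0,1]$, $M\ge\max\{u,\hat u\}$, $c\in[0,1/2]$, and $V(x)=c^2+(1-2c)x$. If $(1-2c)\theta<2$, then
\[
\theta\hat u-\Lambda(\theta,u)\ge\theta(\hat u-u)-\tfrac12\theta^2V(M),
\]
provided that the right side is nonnegative.
\end{lemma}

\begin{IEEEproof}
Let $y(t)=\partial\Lambda(t,u)/\partial t$. Then $y(0)=u$ and $0\le y'=y(1-y)=V(y)-(y-c)^2$. If $\theta\le0$, then $y'\le V(u)$ on $[\theta,0]$. So $\Lambda(\theta,u)\le\theta u+\theta^2V(u)/2$, which suffices.

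If $\theta>0$, let $\beta=1-2c$. For $t\ge0$, Gr\"onwall's inequality gives $y'(t)\le V(y(t))\le V(u)e^{\beta t}$. Hence
\[
\Lambda(\theta,u)-\theta u\le\theta^2V(u)\sum_{i\ge0}\frac{(\beta\theta)^i}{(i+2)!}\le\frac{\theta^2V(u)}{2(1-\beta\theta/2)} .
\]
Since $V(u)+\beta(\hat u-u)=V(\hat u)\le V(M)$, it follows that
\[
(1-\beta\theta/2)\big(\theta\hat u-\Lambda(\theta,u)\big)\ge\theta(\hat u-u)-\tfrac12\theta^2V(M).
\]
The right side is nonnegative and $0<1-\beta\theta/2\le1$, so the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:main}]
We may assume $n\delta^2\ge9/4$. By Lemma~\ref{lem:levy}, $L_n\ge\delta$ implies $|\hat B(\omega)-B(\omega)|\ge\delta$ for some $\omega\in(0,1)$. Exchanging the hypotheses replaces $\omega$ by $\bar\omega$ and commutes with ML estimation. So, at the cost of a factor $2$, we may consider only $\omega=1/(1+r)$ with $r\ge1$.

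For an integer $j\ge0$ and a sign $\varsigma\in\{-1,1\}$, let $E_{j,\varsigma}$ be the event that
\begin{equation}\label{eq:bad}
\varsigma\big(\hat B(\omega)-B(\omega)\big)\ge\delta\quad\text{for some }r\in[9^j,9^{j+1}].
\end{equation}
We shall prove that
\begin{equation}\label{eq:block}
\Pr(E_{j,\varsigma})\le1600\exp\big(-(4+j)n\delta^2\big).
\end{equation}
This implies \eqref{eq:main}, because $\sum_{j\ge0}e^{-9j/4}<1.12$ and $2\cdot2\cdot1600\cdot1.12=7168<e^9$.

Fix $j$ and $\varsigma$, and put $k=6+j$ and $\theta=\varsigma k\delta$. Both $B(\omega)$ and $\hat B(\omega)$ lie in $[0,\omega]$, so the event is empty unless $\delta\le1/(1+9^j)$. We may therefore assume that $|\theta|\le3$ if $j=0$, and that $|\theta|\le0.7$ if $j\ge1$.

\emph{Step 1: Two averages of tail probabilities.} Suppose the event occurs, and take $r$ as in \eqref{eq:bad}. Define
\begin{equation}\label{eq:ab}
\begin{aligned}
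a&=B(\omega)/\bar\omega=F_0\min\{1,R/r\}=\frac1r\int_0^rF_0\{R>x\}\,dx,\\
b&=B(\omega)/\omega=F_1\min\{1,r/R\}=r\int_0^{1/r}F_1\{1/R>y\}\,dy .
\end{aligned}
\end{equation}
Define $\hat a,\hat b$ in the same way from the BHT $\hat\nu$. Then $a,\hat a\le1/r$ and
\[
\theta(\hat a-a)\ge k\delta^2(1+1/r),\qquad\theta(\hat b-b)\ge k\delta^2(1+r).
\]

\emph{Step 2: The exponent.} Let $\Gamma_0=\theta\hat a-\Lambda(\theta,a)$ and $\Gamma_1=\theta\hat b-\Lambda(\theta,b)$. We claim that
\begin{equation}\label{eq:Gamma}
\min\{\Gamma_0,\Gamma_1\}\ge(4+j)\delta^2,\qquad\Gamma_0+\Gamma_1\ge2(4+j)\delta^2+\theta^2/6 .
\end{equation}
For $j=0$, Lemma~\ref{lem:bern} with $c=1/3$ and $M=1/r$ gives
\[
\Gamma_0\ge6\delta^2\Big(1+\frac1r\Big)-18\delta^2\Big(\frac19+\frac1{3r}\Big)=4\delta^2 .
\]
With $c=1/2$ it gives $\Gamma_0\ge(1.5+6/r)\delta^2$ and $\Gamma_1\ge(1.5+6r)\delta^2$. So $\Gamma_1\ge4\delta^2$ and $\Gamma_0+\Gamma_1\ge15\delta^2\ge8\delta^2+\theta^2/6$.

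For $j\ge1$ we have $r\ge9^j\ge k(k-2)/4\ge k$. Apply the lemma to $\Gamma_0$ with $c=0$ and $M=1/r$, and to $\Gamma_1$ with $c=1/2$:
\[
\Gamma_0\ge\Big(k-\frac{k(k-2)}{2r}\Big)\delta^2\ge(k-2)\delta^2,\qquad
\Gamma_1\ge\Big(k+kr-\frac{k^2}8\Big)\delta^2\ge(k-2)\delta^2+\frac{\theta^2}6 .
\]
Since $k-2=4+j$, this proves \eqref{eq:Gamma}. As both $\lambda_n$ and $\bar\lambda_n$ are at least $m_n$, it follows that
\begin{equation}\label{eq:exponent}
\bar\lambda_n\Gamma_0+\lambda_n\Gamma_1-\theta^2m_n/6\ge(4+j)\delta^2 .
\end{equation}

\emph{Step 3: Integration over the thresholds.} For $x,y>0$ let
\[
f_0=\theta\,\mathbf 1\{R>x\}-\Lambda(\theta,F_0\{R>x\}),\qquad
f_1=\theta\,\mathbf 1\{1/R>y\}-\Lambda(\theta,F_1\{1/R>y\}).
\]
These functions of $R$ do not depend on $r$ or on the samples, and they satisfy the hypotheses of Proposition~\ref{prop:mgf} with $|\theta|$ in place of $\theta$. Let $W(x,y)$ be the corresponding quantity in braces, so that $\E e^{W(x,y)}\le500$.

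The rectangle $S_r=(0,r]\times(0,1/r]$ has area one. By \eqref{eq:ab}, the concavity of $\Lambda(\theta,\cdot)$, and \eqref{eq:exponent},
\[
\iint_{S_r}W\,dx\,dy\ge n\big(\bar\lambda_n\Gamma_0+\lambda_n\Gamma_1-\theta^2m_n/6\big)\ge(4+j)n\delta^2 .
\]
Let $S$ be the union of the rectangles $S_r$ over $r\in[9^j,9^{j+1}]$. This set is not random, and its area is $1+\log9<3.2$. By Jensen's inequality on $S_r$, the event $E_{j,\varsigma}$ implies $\iint_Se^W\ge\exp((4+j)n\delta^2)$. Since $\E\iint_Se^W\le3.2\cdot500$, Markov's inequality gives \eqref{eq:block}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:rates}]
Part 1) follows by inverting and integrating \eqref{eq:main}. Part 2) follows from the Borel--Cantelli lemma with $\delta^2=(1+\epsilon)\log n/(4n)$. For part 3), integrating $A(p)\le A'(p+\epsilon)+\epsilon$ over $[0,1]$ shows that the areas under two ROC curves differ by at most twice their \levy\ distance.
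\end{IEEEproof}

\section{Proofs for Section~\ref{sec:exact} -- The Optimal Constants}

\subsection{The residual function}

Suppose $F_0\ne F_1$ and $0<\lambda<1$. Let $\psi_{\lambda,\omega}=(g_\omega-c_0p_0-c_1p_1)/p_\lambda$, where $(c_0,c_1)$ is the minimizer in \eqref{eq:sigma}. The minimizer is characterized by the normal equations, which are the first two identities below and imply the others:
\begin{equation}\label{eq:normal}
F_0\psi_{\lambda,\omega}=0,\qquad F_1\psi_{\lambda,\omega}=0,\qquad
\nu(g_\omega\psi_{\lambda,\omega})=F_\lambda\psi_{\lambda,\omega}^2=\sigma^2(\lambda,\omega).
\end{equation}
In particular $F_\lambda\psi_{\lambda,\omega}=0$, so $c_0+c_1=B(\omega)$. Hence, by \eqref{eq:ML},
\begin{equation}\label{eq:identity}
\hat B(\omega)-B(\omega)=\hat F\psi_{\lambda_n,\omega}\qquad\text{if }0<\lambda_n<1 .
\end{equation}
This is an identity of the type introduced by van der Laan \cite{vdL}.

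Let $m=\min\{\lambda,\bar\lambda\}$ and $\eta=\lambda p_1/p_\lambda$, which increases from $0$ to $1$. The function $g_\omega/p_\lambda=\min\{\bar\omega\bar\eta/\bar\lambda,\omega\eta/\lambda\}$ is $(1/m)$-Lipschitz in $\eta$, and $\psi_{\lambda,\omega}$ is its residual after linear regression on $\eta$ under $F_\lambda$. The regression slope of a function $h(\eta)$ is
\[
\frac{\E[(h(\eta)-h(\eta'))(\eta-\eta')]}{\E[(\eta-\eta')^2]},
\]
where $\eta'$ is an independent copy of $\eta$. Here its magnitude is at most $1/m$. So $\psi_{\lambda,\omega}$ is continuous on $[0,\infty]$, with total variation at most $2/m$.

\subsection{The largest variance}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:worst}]
Let $\kappa=(\sqrt\alpha+\sqrt{\bar\alpha})^2$, $w_0=\sqrt{\bar\alpha/\kappa}$, and $w_1=\sqrt{\alpha/\kappa}$, so that $w_0+w_1=1$. Write $g=g_\omega$ and $B=B(\omega)$, and choose $c_k=w_kB$ in \eqref{eq:sigma}. By the Cauchy--Schwarz inequality,
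\[
\frac{\big(w_0(g-Bp_0)+w_1(g-Bp_1)\big)^2}{\bar\alpha p_0+\alpha p_1}\le\frac1\kappa\Big(\frac{(g-Bp_0)^2}{p_0}+\frac{(g-Bp_1)^2}{p_1}\Big).
\]
Here $0/0=0$; note that $g$ vanishes wherever $p_0$ or $p_1$ does. Since $g\le\bar\omega p_0$ and $g\le\omega p_1$, the two fractions on the right have integrals at most $\bar\omega B-B^2$ and $\omega B-B^2$. Thus
\[
\sigma^2(\alpha,\omega)\le\frac{B(1-2B)}\kappa\le\frac1{8\kappa}=\frac1{2c^*(\alpha)} .
\]

For equality, let $a=1/(1+2w_0)$, $b=1/(1+2w_1)$, and $r=b/a$. Let $F_0$ have mass $a$ at $r$ and its remaining mass at $0$. Let $F_1$ have mass $b$ at $r$ and its remaining mass at $\infty$. This is a BHT. Take $\omega=(1+2w_1)/4$, so that $\bar\omega=(1+2w_0)/4$. Then $g(r)=\bar\omega p_0(r)=\omega p_1(r)$ and $B=1/4$.

With $c_k=w_k/4$, the function $\psi=(g-c_0p_0-c_1p_1)/p_\alpha$ has the values
\[
\psi(0)=-\frac1{4\kappa w_0},\qquad\psi(r)=\frac1{2\kappa},\qquad\psi(\infty)=-\frac1{4\kappa w_1}.
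\]
These satisfy $F_0\psi=F_1\psi=0$, so $\psi=\psi_{\alpha,\omega}$. Since $g(0)=g(\infty)=0$, \eqref{eq:normal} gives $\sigma^2(\alpha,\omega)=B\psi(r)=1/(8\kappa)$.
\end{IEEEproof}

\subsection{Upper bounds for small $\delta$}

We use the following inequality of Klein and Rio \cite[Theorem~1.1]{KR}. Let $Z=\sup_h\sum_i(h(R_i)-\E h(R_i))$, where the $R_i$ are independent and $h$ ranges over a countable class. Suppose that each summand has magnitude at most $M$ and that each sum has variance at most $nV$. Then for $x>0$,
\begin{equation}\label{eq:KR}
\Pr\{Z\ge\E Z+x\}\le\exp\Big(-\frac{x^2}{2nV+4M\E Z+3Mx}\Big).
\end{equation}

\begin{lemma}\label{lem:BV}
Given $M,\epsilon>0$, there are $K$ and $\delta_0>0$, depending only on $M$ and $\epsilon$, with the following property. Let $V\le1$, and let $\mathcal H$ be a class of continuous functions on $[0,\infty]$, each with total variation at most $M$ and $F_\alpha h^2\le V$. Then for $0<\delta\le\delta_0$,
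\[
\Pr\Big\{\sup_{h\in\mathcal H}|\hat Fh-F_\alpha h|\ge\delta\Big\}\le K\exp\Big(-\frac{n\delta^2}{2(V+\epsilon)}\Big).
\]
\end{lemma}

\begin{IEEEproof}
We may take $\mathcal H$ to be closed under negation and, by separability in the uniform norm, countable. The supremum is then $Z/n$. Integration by parts gives $Z\le nM\,d_{KS}(\hat F,F_\alpha)$. Symmetrization, followed by Doob's $L^2$ inequality for the partial sums of the random signs, gives $\E\,d_{KS}(\hat F,F_\alpha)\le4/\sqrt n$. So $\E Z\le4M\sqrt n$.

Choose $\zeta\in(0,1)$ and $\delta_0>0$ so that $(2V+4M\delta_0)/(1-\zeta)^2\le2(V+\epsilon)$ for all $V\in[0,1]$. If $\sqrt n\delta\ge4M/\zeta$, then $\E Z\le\zeta n\delta$, and \eqref{eq:KR} with $x=(1-\zeta)n\delta$ gives the bound with $K=1$. Otherwise the bound is trivial for $K=\exp(8M^2/(\epsilon\zeta^2))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:instance}]
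We may assume $\epsilon\le1$. Let $J=\nu\big((p_1-p_0)^2/p_\alpha\big)$.

\emph{Case 1: $J\le2\epsilon$.} Fix $\omega$, let $\mu=\min\{\omega,\bar\omega\}$, and put $h_{k,\omega}=(g_\omega-\mu p_k)/p_\alpha$ for $k=0,1$. At every point, $g_\omega$ lies between $\mu p_0$ and $\mu p_1$. Hence
\[
h_{0,\omega}(p_1-p_0)\ge0\ge h_{1,\omega}(p_1-p_0),\qquad F_\alpha h_{k,\omega}^2\le J/4\le\epsilon/2 .
\]
We have $F_\alpha h_{k,\omega}=B(\omega)-\mu$. Using \eqref{eq:ML} and $p_{\lambda_n}=p_\alpha+(\lambda_n-\alpha)(p_1-p_0)$,
\[
\hat Fh_{k,\omega}-F_\alpha h_{k,\omega}=\hat B(\omega)-B(\omega)+(\lambda_n-\alpha)\,\hat\nu\big(h_{k,\omega}(p_1-p_0)\big).
\]
The last term has opposite signs for $k=0$ and $k=1$. So $\hat B(\omega)-B(\omega)$ lies between the two values of the left side, whatever $\lambda_n$ is. It follows that $L_n\le\sup_{k,\omega}|\hat Fh_{k,\omega}-F_\alpha h_{k,\omega}|$. Each $h_{k,\omega}$ is $(2/\gamma)$-Lipschitz as a function of $\alpha p_1/p_\alpha$, and so has total variation at most $2/\gamma$. Lemma~\ref{lem:BV}, with $\epsilon/2$ in place of $\epsilon$, gives $\Pr\{L_n\ge\delta\}\le K\exp(-n\delta^2/(2\epsilon))$, which suffices.

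\emph{Case 2: $J>2\epsilon$.} Let $0<\rho\le\gamma/2$. For $|\lambda-\alpha|\le\rho$ we have $\min\{\lambda,\bar\lambda\}\ge\gamma/2$ and $2/3\le p_\alpha/p_\lambda\le1+2\rho/\gamma$. Thus $\psi_{\lambda,\omega}$ has total variation at most $4/\gamma$, $F_\alpha\psi_{\lambda,\omega}=0$, and by \eqref{eq:sigma},
\[
F_\alpha\psi_{\lambda,\omega}^2\le(1+2\rho/\gamma)\,\sigma^2(\lambda,\omega)\le(1+2\rho/\gamma)^2v(\alpha).
\]
Since $v(\alpha)\le1/8$ by Proposition~\ref{prop:worst}, we can fix $\rho$, depending only on $\gamma$ and $\epsilon$, so that the right side is at most $v(\alpha)+\epsilon/2$. By \eqref{eq:identity} and Lemma~\ref{lem:BV}, the probability $\Pr\{L_n\ge\delta,\ |\lambda_n-\alpha|\le\rho\}$ satisfies the asserted bound.

It remains to bound $\Pr\{|\lambda_n-\alpha|>\rho\}$. Let $\lambda=\alpha+\rho$ and $s=(p_1-p_0)/p_\lambda$. If $\lambda_n>\lambda$, then $\hat Fs=\ell'(\lambda)/n\ge0$ by concavity. On the other hand,
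\[
F_\alpha s=-\rho\,\nu\big((p_1-p_0)^2/p_\lambda\big)\le-\tfrac23\rho J\le-\rho\epsilon,
\]
and the range of $s$ has length $1/(\lambda\bar\lambda)\le4/\gamma$. Hoeffding's inequality, with the same argument at $\alpha-\rho$, gives
\[
\Pr\{|\lambda_n-\alpha|>\rho\}\le2\exp\big(-n(\rho\epsilon\gamma)^2/8\big).
\]
For $\delta_0$ small enough this is at most $2\exp(-n\delta^2/(2\epsilon))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:alpha}]
Choose $\gamma\in(0,1/2]$ with $c^*(\gamma)\le4+\epsilon$. If $\min\{\alpha,\bar\alpha\}<\gamma$, use Proposition~\ref{prop:main}. Otherwise use Proposition~\ref{prop:instance} with $\epsilon/128$ in place of $\epsilon$. By Proposition~\ref{prop:worst} and $c^*\le8$, the resulting constant is at least $(1/c^*(\alpha)+\epsilon/64)^{-1}\ge c^*(\alpha)-\epsilon$.
\end{IEEEproof}

\subsection{Proof of the lower bounds}

The argument combines a standard change of measure with Le Cam's two-point method; see \cite[Chapter~2]{Tsybakov}.

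\begin{lemma}\label{lem:tilt}
In the setting of Proposition~\ref{prop:lower}, let $\psi$ be bounded with $F_0\psi=F_1\psi=0$, and let $t_n$ be real numbers with $t_n\to0$ and $nt_n^2\to\infty$. For large $n$, $d\nu_n=(1+t_n\psi)\,d\nu$ defines a BHT. Any event with probability at least $1/2$ under one of $\Pr_\nu$ and $\Pr_{\nu_n}$ has probability at least
\[
\exp\big\{-\tfrac12nt_n^2\big(F_\alpha\psi^2+o(1)\big)\big\}
\]
under the other, where the $o(1)$ term does not depend on the event.
\end{lemma}

\begin{IEEEproof}
For large $n$ the measure $\nu_n$ is nonnegative, and $\nu_np_0=\nu_np_1=1$. The log likelihood ratio of $\Pr_{\nu_n}$ to $\Pr_\nu$, with the labels included, is $T=\sum_i\log(1+t_n\psi(R_i))$. By Taylor expansion, its mean is $\pm\frac12nt_n^2(F_\alpha\psi^2+o(1))$, with the plus sign under $\Pr_{\nu_n}$ and the minus sign under $\Pr_\nu$. Its variance is $O(nt_n^2)$ under both. By Chebyshev's inequality, under each measure $|T|\le\frac12nt_n^2(F_\alpha\psi^2+o(1))$ with probability at least $3/4$. Intersect the given event with this one and change the measure. The resulting factor $1/4$ is absorbed in the $o(1)$ term.
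\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lower}]
For (a) and (b), write $v=v(\alpha)$, choose $\omega$ with $\sigma^2(\alpha,\omega)=v$, and let $\psi=\psi_{\alpha,\omega}$. (Note that $v>0$ implies $F_0\ne F_1$.) By \eqref{eq:normal}, $F_\alpha\psi^2=v$, and multiplying $\nu$ by $1+t\psi$ changes $B(\omega)$ by exactly $tv$.

(Proof of a) The function $v(\cdot)$ is continuous on $(0,1)$ by \eqref{eq:sigma}. So Proposition~\ref{prop:instance} shows that the lower limit is at least $1/(2v)$. Now fix $\zeta>0$ and take $t_n=(1+\zeta)\delta_n/v$. By Lemma~\ref{lem:levy}, the curves of $\nu$ and $\nu_n$ are at distance at least $(1+\zeta)\delta_n$. By Proposition~\ref{prop:main}, with $\Pr_{\nu_n}$-probability tending to one, $\ROCML$ is within $\zeta\delta_n$ of the curve of $\nu_n$. It is then at least $\delta_n$ from the curve of $\nu$. Lemma~\ref{lem:tilt} shows that the upper limit is at most $(1+\zeta)^2/(2v)$. Let $\zeta\to0$.

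(Proof of b) Let $\nu_n^\pm$ correspond to $t_n=\pm\delta_n/v$. Their curves are at distance at least $2\delta_n$, so any estimate is at least $\delta_n$ from one of them. For each $n$, one of these two events has $\Pr_\nu$-probability at least $1/2$. Let $\nu_n$ be the corresponding BHT and apply Lemma~\ref{lem:tilt}.

(Proof of c) For $0<\alpha<1$, apply (b) to the BHT of Proposition~\ref{prop:worst}. For $\alpha\in\{0,1\}$, fix $\lambda\in(0,1)$, and take the BHT and the prior $\omega$ for which $\sigma^2(\lambda,\omega)=v(\lambda)=1/(2c^*(\lambda))$. Repeat the proof of (b) with $\psi=\psi_{\lambda,\omega}$ and $t_n=\pm\delta_n/v(\lambda)$. Since $F_\alpha\psi^2\le v(\lambda)/(1-|\lambda-\alpha|)$, the upper limit in (c) is at most $c^*(\lambda)/(1-|\lambda-\alpha|)$. This tends to $4=c^*(\alpha)$ as $\lambda\to\alpha$. The matching bound for the ML estimator follows from Corollary~\ref{cor:alpha} and the continuity of $c^*$.
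\end{IEEEproof}

\end{document}
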